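# Exact nonlinear emergence of time in renormalizable Riemannian gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that time evolution emerges exactly in Mukohyama's power-counting renormalizable Riemannian theory of gravity, with no derivative expansion and no linearization. For an open set of couplings, the Lagrangian is bounded from below and the elliptic field equations admit a static universe with closed hyperbolic sections. We determine all solutions that stay close to it. They form a finite-dimensional phase space, on which the shift of the clock field acts as a Hamiltonian flow with positive energy, defined for all time. The degrees of freedom are the gravitons below a sharp cutoff. In a region of finite duration, every nearby solution follows this flow up to exponentially decaying boundary layers, whatever its boundary conditions.

## 1 Introduction

Terms with four derivatives make gravity renormalizable [1], but in Lorentzian signature they introduce a ghost. Mukohyama [2] proposed to avoid this conflict by taking the fundamental metric to be Riemannian and letting time emerge from the gradient of a scalar clock field. The mechanism comes from [3], with a precursor in [4], and the renormalizability of the model was examined in [5].

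The evidence given in [2] for the emergence of time involves two approximations. The action is truncated to a Galileon theory, and the truncated equations are linearized around a cosmological background. The full equations are fourth order and elliptic, so their Cauchy problem is ill posed. It is thus not evident that their solutions obey any law of evolution.

The closest later work is that of Feng, Mukohyama and Carloni [6], who linearized the full equations around flat space. At low momenta they found Lorentzian gravitons, together with a massless scalar that is either a ghost or elliptic. They exhibited couplings for which all the unwanted modes are elliptic, and argued that suitable boundary conditions suppress them. Nonlinear homogeneous solutions of the truncated theory were studied in [7], where the inhomogeneous analysis of the full theory is left open.

In this paper we remove both approximations. Near a static background, and without any symmetry assumption, we prove that the bounded solutions of the full equations are precisely the orbits of a Hamiltonian system with positive energy. Each is determined for all time by the amplitudes and velocities of its gravitons on one slice. We also prove the suppression anticipated in [6], at the nonlinear level and for any boundary condition that keeps the solution near the background.

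Our tool is the center manifold reduction of elliptic equations on a cylinder, due to Kirchgässner [8] and Mielke [9], whose Hamiltonian form was developed in [10]. A similar invariant manifold removes the runaway solutions of the Lorentz–Dirac equation [11]. To use this tool here we must control the diffeomorphisms and exclude ghosts at every momentum. The latter follows from an identity that writes the whole scalar and vector action as a sum of squares.

Sec. 2 recalls the theory and Sec. 3 constructs the background. Sec. 4 finds all linear modes of real frequency. The main result is stated and proved in Sec. 5. In Sec. 6 we identify the Lorentzian action behind the leading interaction, and Sec. 7 discusses the scope of the result.

## 2 Power-counting renormalizable theory

Let $g_{\mu\nu}$ be a positive definite metric, $\phi$ the clock field, and $X=g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. Apart from the Euler term, which does not affect the field equations, the action of [2] is $I=\int d^4x\sqrt g\,L$ with

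$$
L=2Z\Lambda-ZR-2X_\star X+\frac{C^2}{2\lambda}+cR^2+\gamma XR+X^2+\alpha(\nabla^2\phi)^2+\beta(\nabla_\mu\nabla_\nu\phi)^2 . \tag{1}
$$

Here $C^2$ is the square of the Weyl tensor. We assume

$$
\lambda>0,\qquad 4c>\gamma^2,\qquad \beta>0,\qquad 4\alpha+\beta>0 . \tag{2}
$$

These inequalities say that the four-derivative terms form a positive definite quadratic form in $C_{\mu\nu\rho\sigma}$, $R$, $X$ and $\nabla_\mu\nabla_\nu\phi$. In particular, $L$ is bounded from below.

## 3 Static background

Let $(\Sigma,\bar s)$ be a closed connected three-manifold of constant curvature $-\kappa<0$. On $\mathbb R\times\Sigma$ consider

$$
\bar g=dt^2+\bar s_{ij}dx^idx^j,\qquad \bar\phi=qt,\qquad \bar X=q^2>0 . \tag{3}
$$

We trade the three dimensionful couplings for $\kappa$, $\bar X$ and a constant $f$ through

$$
\begin{aligned}
Z&=\gamma\bar X-f-12c\kappa,\qquad X_\star=\bar X+\kappa f/\bar X-3\gamma\kappa,\\
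2Z\Lambda&=\bar X^2+4\kappa f-6\gamma\kappa\bar X+36c\kappa^2 .
\end{aligned}\tag{4}
$$

Then (1) is identically

$$
L=f\left(R-2\kappa X/\bar X+4\kappa\right)+S, \tag{5}
$$

$$
S=\frac{C^2}{2\lambda}+c(R+6\kappa)^2+\gamma(R+6\kappa)(X-\bar X)+(X-\bar X)^2+\alpha(\nabla^2\phi)^2+\beta(\nabla_\mu\nabla_\nu\phi)^2 .
$$

The background is conformally flat and has $R=-6\kappa$ and $\nabla_\mu\nabla_\nu\phi=0$. Hence $S$ is quadratic in tensors that vanish on it. The first term of (5) gives the equations

$$
R_{\mu\nu}=2\kappa\left(\partial_\mu\phi\,\partial_\nu\phi/\bar X-g_{\mu\nu}\right),\qquad \nabla^2\phi=0,
$$

which (3) satisfies. Thus (3) is an exact solution.

We shall require

$$
f>0,\qquad G\equiv\beta\bar X-f>0, \tag{6}
$$

$$
2\kappa<\lambda G,\qquad m\equiv(4-\gamma^2/c)\bar X^2-8f\kappa>0 . \tag{7}
$$

At $\kappa=0$, (6) is the condition of [6] for Lorentzian gravitons. If also $\beta=2\gamma$, it is the condition $\gamma\bar X>|Z|$ of [2]. The inequalities (7) hold whenever the curvature is small.

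No relation among the couplings is imposed. To see this, set $V=2Z\Lambda-X_\star^2$. At $\kappa=0$, (4) gives $(Z,X_\star,V)=(\gamma\bar X-f,\bar X,0)$ and $\partial V/\partial\kappa=2f$, so (4) is locally invertible. A background obeying (6) and (7) therefore exists whenever (2) holds, $0<\gamma X_\star-Z<\beta X_\star$, and $V$ is positive and sufficiently small.

## 4 Linear stability

### 4.1 Quadratic action

Write $u=(h_{\mu\nu},\pi)=(g-\bar g,\phi-\bar\phi)$. The quadratic action is invariant under $u\to u+\mathcal D\xi$, where

$$
\mathcal D\xi=(\bar\nabla_\mu\xi_\nu+\bar\nabla_\nu\xi_\mu,\;q\xi^t). \tag{8}
$$

In this section we use $\xi^t$ to set $\pi=0$. We decompose $g$ into a lapse $N=1+n$, a shift $N_i$ and a spatial metric $s_{ij}$. Let $D_i$ and $\Delta$ be the derivative and Laplacian of $\bar s$. To first order,

$$
K_{ij}=\tfrac12(\dot h_{ij}-D_iN_j-D_jN_i),\qquad \delta X=-2\bar Xn .
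$$

The normal, mixed and spatial components of $\nabla_\mu\nabla_\nu\phi$ are $-q\dot n$, $-qD_in$ and $qK_{ij}$.

Up to a divergence, the first term of (5), multiplied by $\sqrt g$, is

$$
f\sqrt s\left[N\left(R^{(3)}+4\kappa+K^2-K_{ij}K^{ij}\right)-2\kappa/N\right].
$$

Let $W$ be the second-order part of $\sqrt{s/\bar s}\,(R^{(3)}+2\kappa)$. The quadratic Lagrangian is then

$$
\begin{aligned}
L_2={}&\frac{(\delta C)^2}{2\lambda}+c\Big(\delta R-\frac{\gamma\bar X}{c}n\Big)^2+\Big(4-\frac{\gamma^2}{c}\Big)\bar X^2n^2+\mathcal T+2\beta\bar X(Dn)^2\\
&+f\left[W+n\,\delta R^{(3)}-2\kappa n^2\right],
\end{aligned}\tag{9}
$$

$$
\mathcal T=GK_{ij}K^{ij}+fK^2+\beta\bar X\dot n^2+\alpha\bar X(K-\dot n)^2 .
$$

We use York's decomposition

$$
h_{ij}=h^{\rm TT}_{ij}+2\zeta\bar s_{ij}+D_iF_j+D_jF_i .
$$

On a space of constant curvature, the transverse traceless part $h^{\rm TT}$ decouples from all other variables.

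### 4.2 Tensor perturbations

Expand $h^{\rm TT}=\sum_a x_a(t)e_a$ in real $L^2$-orthonormal eigentensors,

$$
(-\Delta-2\kappa)e_a=\mu_ae_a .
$$

Integration by parts gives $\|{\rm curl}\,e_a\|^2=\mu_a-\kappa$, so $\mu_a\ge\kappa$.

For one mode, $\int_\Sigma W=-\mu_ax_a^2/4$. The electric and magnetic parts of the Weyl tensor are, up to sign, $(\ddot x_a+\mu_ax_a)e_a/4$ and $\dot x_a\,{\rm curl}\,e_a/2$. Since $C^2$ is eight times the sum of their squares, (9) gives

$$
I^{(2)}_{\rm T}=\frac1{4\lambda}\sum_a\int dt\left[\ddot x_a^2+b_a\dot x_a^2-\mu_a(\lambda f-\mu_a)x_a^2\right],\qquad b_a=\lambda G+2\mu_a-4\kappa . \tag{10}
$$

For $\kappa=0$ this agrees with [6]. By (7), $b_a>0$. The dispersion relation is

$$
\omega^4+b_a\omega^2=\mu_a(\lambda f-\mu_a). \tag{11}
$$

If $\mu_a>\lambda f$, it has no real root. If $\mu_a<\lambda f$, it has exactly two real roots $\pm\omega_a$, both simple.

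The Ostrogradsky energy of one mode is

$$
\frac1{4\lambda}\left[\ddot x_a^2-2\dot x_a\dddot x_a+b_a\dot x_a^2+\mu_a(\lambda f-\mu_a)x_a^2\right].
$$

This is indefinite. On the bounded solutions, however, $\ddot x_a=-\omega_a^2x_a$, and (11) reduces it to

$$
\tfrac12M_a(\dot x_a^2+\omega_a^2x_a^2),\qquad M_a=\frac{b_a+2\omega_a^2}{2\lambda}>0 . \tag{12}
$$

### 4.3 Scalar and vector perturbations

Now set $h^{\rm TT}=0$. By spatial diffeomorphism invariance, $F_i$ drops out of $\delta R^{(3)}$ and $\int_\Sigma W$. The conformal transformation law of $R^{(3)}$ gives

$$
\delta R^{(3)}=4\sigma\zeta,\qquad \int_\Sigma W=2\int_\Sigma\zeta\sigma\zeta,\qquad \sigma\equiv-\Delta+3\kappa>0 .
$$

Completing the square in $\zeta$, we find, up to a divergence,

$$
L_2=\frac{(\delta C)^2}{2\lambda}+c\Big(\delta R-\frac{\gamma\bar X}{c}n\Big)^2+\mathcal T+2f(\zeta+n)\sigma(\zeta+n)+2G(Dn)^2+mn^2 . \tag{13}
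$$

In terms of the traceless part $K^{\rm TF}_{ij}$,

$$
\mathcal T=G(K^{\rm TF}_{ij})^2+\tfrac23fK^2+\bar X\left[\beta\left(\tfrac13K^2+\dot n^2\right)+\alpha(K-\dot n)^2\right].
$$

The Cauchy–Schwarz inequality gives $(K-\dot n)^2\le4(K^2/3+\dot n^2)$. By (2) and (6), $\mathcal T$ is therefore positive definite in $(K_{ij},\dot n)$.

Every term of (13) thus defines a nonnegative Hermitian form on perturbations proportional to $e^{i\omega t}$, for every real $\omega$. If their sum vanishes, then $n=\zeta=K_{ij}=0$. After $F_i$ is gauged away, $K_{ij}=0$ says that $N_i$ is a Killing vector. A closed manifold of negative curvature has none, by Bochner's theorem. Hence **the form (13) is nonnegative and vanishes only on pure gauge modes.**

The identity (13) also holds for $\kappa=0$. On the flat background of [6], it excludes scalar and vector waves at every nonzero momentum, throughout the region (2), (6).

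### 4.4 Summary of conditions

Our assumptions are (2), (6), (7), $\kappa>0$, and

$$
\mu_a\ne\lambda f\quad\text{for all }a . \tag{14}
$$

For a given topology of $\Sigma$, the $\mu_a$ are fixed multiples of $\kappa$. So (14) removes only a locally finite family of hypersurfaces, and the allowed set of couplings is open.

The modes of real frequency are the tensor modes with $\mu_a<\lambda f$. We label them by $a=1,\dots,d$. Their number is large in a large universe: by Weyl's law, as $\kappa\to0$ at fixed topology,

$$
d\simeq\frac{{\rm Vol}(\Sigma)}{3\pi^2}(\lambda f)^{3/2}.
$$

## 5 Nonlinear emergence of time

We return to the full equations of (1), with $\pi$ unrestricted. Fix a unit of length. For smooth $u$, let $\|u\|$ be the supremum of $u$ and its background covariant derivatives up to ninth order. Define the graviton amplitudes by $x_a(t)=\int_\Sigma e_a^{ij}h_{ij}$. All constants below may depend on the couplings and on $\Sigma$.

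**Theorem.** *Under the conditions of Sec. 4.4, there are constants $\epsilon_0,\eta,C>0$ and a neighborhood $\mathcal P$ of the origin in $\mathbb R^{2d}$ with the following properties.*

*(a) Initial value problem. For each $z=(x_a,v_a)\in\mathcal P$ there is a smooth exact solution $u_z$ on all of $\mathbb R\times\Sigma$ with*

$$
x_a(0)=x_a,\qquad \dot x_a(0)=v_a,\qquad \|u_z\|\le C|z| .
$$

*Every solution on $\mathbb R\times\Sigma$ with $\|u\|\le\epsilon_0$ is carried to exactly one $u_z$ by a diffeomorphism close to the identity.*

*(b) Positive energy. Translation of $u$ in $t$, which up to a diffeomorphism is the shift of $\phi$, acts on $\mathcal P$ as a complete Hamiltonian flow. Its Hamiltonian is*

$$
E=\tfrac12\sum_{a=1}^dM_a(v_a^2+\omega_a^2x_a^2)+O(|z|^3), \tag{15}
$$

*and $E>0$ for $z\neq0$.*

*(c) Finite regions. Let $u$ be any solution on $[-T,T]\times\Sigma$, with $T>4$ and $\epsilon=\|u\|\le\epsilon_0$. After a diffeomorphism close to the identity, there is $z\in\mathcal P$ such that*

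$$
|\bar\nabla^j(u-u_z)|\le C\epsilon\,e^{-\eta(T-|t|)}\qquad(j\le3,\ |t|\le T-4). \tag{16}
$$

*The constants do not depend on $T$.*

The proof occupies the rest of this section.

### 5.1 Gauge fixing

We adapt the slice and gauge-fixing arguments of Ebin and DeTurck [12] to the infinite cylinder. Let $\mathcal D^*$ be the adjoint of (8) in the background $L^2$ product. Let $C^{k,1/2}$ denote Hölder spaces with norms uniform on $\mathbb R\times\Sigma$.

*The operator $\mathcal D^*\mathcal D:C^{k+2,1/2}\to C^{k,1/2}$ is invertible.* It is strongly elliptic. At a real frequency, $\mathcal D\xi=0$ implies that $\xi^t=0$ and that $\xi^i$ is Killing, so $\xi=0$. The operator is therefore invertible on $\Sigma$ at each real frequency. Gårding's inequality controls large frequencies, and Plancherel's theorem gives invertibility from $H^2$ to $L^2$ on the cylinder.

Invertibility survives conjugation by the weight $1/\cosh\delta(t-t_0)$ for small $\delta$, uniformly in $t_0$. Bounded functions lie in these weighted spaces. A bounded source thus has a unique solution that is bounded in $L^2$ on all unit slabs. Interior Schauder estimates complete the argument.

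*Every small configuration can be put in the gauge*

$$
\mathcal D^*u=0 . \tag{17}
$$

Let $u^\xi$ be the perturbation obtained by pulling back $(g,\phi)$ by $\exp\xi$. The map $(\xi,u)\mapsto\mathcal D^*u^\xi$ is continuously differentiable near zero from $C^{7,1/2}\times C^9$ to $C^{5,1/2}$. Its $\xi$ derivative at zero is $\mathcal D^*\mathcal D$. The implicit function theorem gives a unique small $\xi$ achieving (17), with $\|u^\xi\|_{C^{6,1/2}}\le C\|u\|$.

*The gauge condition can be absorbed into the action.* Let $\mathcal E(u)$ be the variational derivative of $I$ with respect to the background product. Define

$$
I_{\rm gf}=I+\tfrac12\int d^4x\sqrt{\bar g}\,|\mathcal D\mathcal D^*u|^2 .
$$

Its field equation is

$$
\mathcal E(u)+\mathcal D\psi=0,\qquad\psi=\mathcal D^*\mathcal D\,\mathcal D^*u . \tag{18}
$$

Clearly $\mathcal E=0$ and (17) imply (18).

Conversely, let $u$ solve (18) on the whole cylinder, with all derivatives bounded and $\|u\|$ small. Diffeomorphism invariance gives the identity $\mathcal D_u^*\mathcal E(u)=0$, where $\mathcal D_u\xi=(\mathcal L_\xi g,\mathcal L_\xi\phi)$. Hence $\mathcal D_u^*\mathcal D\psi=0$. This operator is a small perturbation of $\mathcal D^*\mathcal D$, so $\psi=0$. Inverting $\mathcal D^*\mathcal D$ once more gives (17), and (18) gives $\mathcal E=0$.

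### 5.2 Reduction to finite dimensions

We use the following result of Mielke [9]; see also Chapter 2 of [13].

> Let $A$ be a closed, densely defined operator on a Hilbert space $\mathcal H_0$, with domain $\mathcal H_1$. Let $P$ be a finite-rank spectral projection on whose range $A$ has imaginary spectrum. Suppose that on $\ker P$ one has $\|(i\omega-A)^{-1}\|\le C/(1+|\omega|)$ for all real $\omega$. Let $\mathcal N:\mathcal H_1\to\mathcal H_0$ be smooth near zero, with $\mathcal N(0)=0$ and $\mathcal N'(0)=0$.
>
> Then for each finite $r$ there is a $C^r$ map $\Psi$ from a neighborhood of zero in ${\rm ran}\,P$ to $\mathcal H_1\cap\ker P$, with $\Psi(0)=0$ and $\Psi'(0)=0$. Every solution of $\dot U=AU+\mathcal N(U)$ that is sufficiently small in $\mathcal H_1$ for all real $t$ lies on the graph $U=U_c+\Psi(U_c)$. Every small solution of $\dot U_c=AU_c+P\mathcal N(U_c+\Psi(U_c))$ lifts to a solution on this graph.

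We now check its hypotheses for (18).

*Ellipticity.* For a covector $p$, let $h^\perp$ be the restriction of $h$ to the hyperplane orthogonal to $p$. The four-derivative part of the quadratic action of $I$ has the symbol

$$
|p|^4\left[\frac{|h^\perp_{\rm TF}|^2}{4\lambda}+c\,({\rm tr}\,h^\perp)^2+(\alpha+\beta)\pi^2\right].
$$

All three coefficients are positive by (2). The symbol of the gauge-fixing term is positive unless $h_{\mu\nu}p^\nu=0$. The sum is positive definite, so (18) is a quasilinear, strongly elliptic system for small $u$.

In particular, (18) can be solved for $\partial_t^4u$. It takes the form $\dot U=AU+\mathcal N(U)$ with $U=(u,\dot u,\ddot u,\dddot u)$ and

$$
\mathcal H_0=H^5\times H^4\times H^3\times H^2,\qquad \mathcal H_1=H^6\times H^5\times H^4\times H^3 .
$$

These are Sobolev spaces on $\Sigma$, and we write the two norms as $\|\cdot\|_0$ and $\|\cdot\|_1$. The nonlinearity is a smooth function of $\partial_t^jD^lu$ with $j\le3$ and $j+l\le4$. These lie in the algebra $H^2(\Sigma)$, so $\mathcal N$ is smooth.

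*Resolvent.* At frequency $\omega$, the linearization of (18) is $Q(\omega)=\sum_{j=0}^4Q_j\omega^j$. Here $Q_j$ has order at most $4-j$ and is built from $\bar s$ and $D_i$. Since the curvature is constant, it commutes with the Lichnerowicz Laplacian.

On an eigenspace of that Laplacian with eigenvalue $\nu$, put $k=(1+|\nu|)^{1/2}$. Then $\|Q_j\|\le Ck^{4-j}$, and Gårding's inequality gives

$$
Q(\omega)\ge C^{-1}(|\omega|+k)^4-C. \tag{19}
$$

On this eigenspace $\|\cdot\|_0$ weights the four components of $U$ by $k^5,k^4,k^3,k^2$. The norm $\|\cdot\|_1$ is equivalent to $k\|\cdot\|_0$, and $\|AU\|_0\le C_1k\|U\|_0$.

Let $(i\omega-A)U=(J_0,J_1,J_2,J_3)\equiv J$ with $|\omega|$ large. If $|\omega|\ge2C_1k$, the Neumann series gives $\|U\|_0\le2\|J\|_0/|\omega|$. Otherwise $k$ is large too. Eliminating the last three components of $U$ then gives

$$
|Q(\omega)u|\le C\sum_jk^{3-j}|J_j|,
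$$

and (19) yields $\|U\|_0\le C\|J\|_0/k$. Summing over eigenspaces, we obtain for large $|\omega|$

$$
|\omega|\,\|U\|_0+\|U\|_1\le C\|(i\omega-A)U\|_0 , \tag{20}
$$

with $i\omega-A$ invertible. The embedding $\mathcal H_1\subset\mathcal H_0$ is compact, so $A$ has discrete spectrum.

*Imaginary spectrum.* On the scalar and vector sector, $Q(\omega)$ is the sum of two nonnegative forms, namely (13) and the gauge-fixing term. A null vector must satisfy both $u=\mathcal D\xi$ and $\mathcal D\mathcal D^*u=0$, and hence vanishes.

On the tensor sector the gauge-fixing term is zero. By (11) and (14), the imaginary eigenvalues are exactly $\pm i\omega_a$ with $a\le d$, and they have no Jordan blocks.

Let $P$ be the corresponding projection, of rank $2d$. On $\ker P$, the estimate (20) extends to all real $\omega$ by continuity. Mielke's theorem therefore applies, and we take $r=5$.

The functions $(x_a,\dot x_a)$ are linear coordinates on ${\rm ran}\,P$. Since $\Psi'(0)=0$, they are also local coordinates $z$ on the graph. The reduced equation is thus a closed second-order system for the $x_a$.

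### 5.3 Hamiltonian and global existence

Let $\ell(u,\dot u,\ddot u)$ be the Lagrangian of $I_{\rm gf}$ integrated over $\Sigma$. Define

$$
p_2=\frac{\delta\ell}{\delta\ddot u},\qquad p_1=\frac{\delta\ell}{\delta\dot u}-\dot p_2,\qquad
\theta=\langle p_1,du\rangle+\langle p_2,d\dot u\rangle,
$$

$$
E=\langle p_1,\dot u\rangle+\langle p_2,\ddot u\rangle-\ell+\ell(0).
$$

Both $\theta$ and $E$ are smooth near zero in $\mathcal H_1$, and we restrict them to the graph. Let $Y$ be the reduced vector field. For variations through solutions, the first variation formula reads $d\ell=\mathcal L_Y\theta$. Cartan's formula then gives

$$
\iota_Y\Omega=dE,\qquad\Omega=-d\theta . \tag{21}
$$

The background is a solution, so the linear part of $\ell$ is a total derivative and $E$ has no linear term. As $\Psi$ is of second order, the quadratic part of $E$ on the graph is its quadratic part on ${\rm ran}\,P$. This is the sum of (12), which proves (15).

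Differentiating (21) at the origin gives $\Omega(A\,\cdot,\cdot)={\rm Hess}\,E$. The right side is nondegenerate, so $\Omega$ is symplectic near the origin.

Take $\mathcal P$ to be the component of $\{E<E_0\}$ containing the origin, with $E_0$ small. On it, $E$ is comparable to $|z|^2$ and is conserved by (21). Every orbit therefore exists for all time and obeys $|z(t)|\le C|z(0)|$.

Its lift $u_z$ solves (18). Since $U$ is a $C^5$ function of $z$, Sobolev embedding bounds $u_z$ by $C|z|$ in $C^{4,1/2}$. Interior elliptic estimates then bound each higher derivative by a multiple of $|z|$. By Sec. 5.1, $u_z$ satisfies (17) and the original field equations.

Conversely, a small solution of the original equations has a unique representative in the gauge (17). This representative solves (18) and stays small in $\mathcal H_1$, so it lies on the graph. This proves (a).

Finally, replacing $u(t)$ by $u(t+\tau)$ is, up to a translation of coordinates, the shift $\phi\to\phi-q\tau$. This proves (b).

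### 5.4 Finite regions

Let $u$ be as in (c). Multiply it by a cutoff equal to one for $|t|\le T-1$, extend it by zero, and impose (17). The result solves (18) for $|t|\le T-2$, with $\|U\|_1\le C\epsilon$.

Put $U_c=PU$ and $w=U-U_c-\Psi(U_c)$. Since the graph is invariant,

$$
\dot w-Aw=\big(1-P-\Psi'(U_c)P\big)\big[\mathcal N(U)-\mathcal N(U-w)\big]. \tag{22}
$$

The right side is bounded in $\mathcal H_0$ by $C\epsilon\|w\|_1$.

Let $\chi$ be a cutoff equal to one for $|t|\le T-3$ and zero for $|t|\ge T-2$. For $|t_0|\le T-4$, set $y=\chi e^{-\eta|t-t_0|}w$. This function takes values in $\ker P$. Plancherel's theorem, (20) and (22) give

$$
\|y\|_{L^2\mathcal H_1}+\|\dot y\|_{L^2\mathcal H_0}\le C\|\dot y-Ay\|_{L^2\mathcal H_0}\le C(\epsilon+\eta)\|y\|_{L^2\mathcal H_1}+C\epsilon e^{-\eta(T-|t_0|)} .
$$

The last term comes from $\dot\chi$. For small $\eta$ and $\epsilon_0$, the first term on the right is absorbed. Hence

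$$
\|w(t_0)\|_0+\int_{t_0-1}^{t_0+1}\|w\|_1\,dt\le C\epsilon e^{-\eta(T-|t_0|)} . \tag{23}
$$

Choose the orbit $U^z$ on the graph with $U^z_c(0)=U_c(0)$. Let $\rho$ be the size of $U_c-U_c^z$ in the norm defined by (12), which the linear flow preserves. Then $\rho(0)=0$ and

$$
|\dot\rho|\le C\epsilon(\rho+\|w\|_1).
$$

Decrease $\epsilon_0$ so that $C\epsilon_0<\eta/2$. Gronwall's inequality and (23) give $\rho\le C\epsilon^2e^{-\eta(T-|t|)}$. Together with (23), this bounds $\|U-U^z\|_0$. Sobolev embedding gives (16) and completes the proof. ∎

## 6 Effective Lorentzian action

We now relate the exact dynamics to a Lorentzian metric. Following [2,3], define

$$
\hat g_{\mu\nu}=g_{\mu\nu}-\frac{\partial_\mu\phi\,\partial_\nu\phi}{X_c},
$$

and choose $X_c=G/\beta$. On the background, $\hat g=-(f/G)dt^2+\bar s$. At fixed $\lambda$, $f$ and $G$, (11) and $\kappa\le\mu_a$ give

$$
\omega_a^2=\frac fG\,\mu_a\,[1+O(\mu_a)] .
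$$

The leading term is the dispersion relation of gravitons on $\hat g$.

The agreement extends to the leading interaction. On configurations with $\pi=n=N_i=0$, (5) gives exactly, up to boundary terms,

$$
I=\sqrt{fG}\int d^4x\sqrt{-\hat g}\,(\hat R+2\kappa)+\int d^4x\sqrt g\left[\frac{C^2}{2\lambda}+c(R+6\kappa)^2+(\alpha+\beta)\bar XK^2\right]. \tag{24}
$$

Since $\Psi$ is of second order, $u_z=\sum_{a\le d}x_ae_a+O(|z|^2)$. The field equations projected on the $e_a$ are therefore determined, through second order, by the quadratic and cubic parts of (24) on transverse traceless fields.

For such fields, $K$ and $R+6\kappa$ are of second order, so the last two terms of (24) are quartic. The three-graviton coupling is thus that of the Lorentzian Einstein–Hilbert action with $M_{\rm Pl}^2=2\sqrt{fG}$, corrected only by the four-derivative Weyl term.

Eq. (24) also shows why the full action had to be kept. The truncation in [2] sets $\alpha+\beta$ to zero. But $(\alpha+\beta)\bar XK^2$ contains only two derivatives of the metric, so it is not suppressed at long distances. This is consistent with the different scalar spectra found in [2] and [6].

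## 7 Discussion

In [2], the emergence of time meant that truncated, linearized equations become hyperbolic. We have obtained a stronger property in the untruncated theory. The equations remain elliptic, yet near the static background their bounded solutions have a well-posed initial value problem, a symplectic structure and a conserved positive energy for all time. The Ostrogradsky modes are not independent degrees of freedom. They are fixed functions of the gravitons, up to the boundary layers (16), and so cannot drive an instability of the emergent dynamics.

The theory also supplies its own cutoff. By (10), the modes that oscillate are exactly the static tensor modes that lower the Riemannian action. The four-derivative terms make all sufficiently short modes raise it, so a closed universe has finitely many degrees of freedom.

The result has definite limits. It is classical and does not include matter. It concerns a neighborhood of a static universe, and we have not shown that $\epsilon_0$ and $\eta$ are uniform in the volume. Indeed, the light elliptic scalar of [6] suggests that the boundary layers can be as thick as the curvature radius. We do not claim spatial locality of the reduced dynamics, or agreement with general relativity beyond the cubic vertex.

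Two extensions seem natural. Flat or spherical sections can have Killing vectors, which require a different treatment of the gauge. In an expanding universe, such as those of [2,7], modes cross the cutoff $\mu_a=\lambda f$, so the dimension of the emergent phase space should change with time. It remains to be understood how the state of each new mode is fixed.
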